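\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\MM}{\mathfrak M}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}

\title{A short proof of the integral Hodge conjecture for\\ curve classes on varieties of K3 and Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
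\maketitle
\vspace{-1.2cm}

\begin{abstract}
Mongardi and Ottem proved the integral Hodge conjecture for 1-cycles on projective holomorphic symplectic varieties of K3 type and of generalized Kummer type. We give a proof without Brill--Noether theory. For K3 type we use lines in the symmetric powers of a rational curve. For Kummer type we apply the Lefschetz $(1,1)$-theorem to a K3 surface inside the variety.
\end{abstract}

\bigskip

Let $X$ be a complex projective manifold of dimension $m$. A class in $H_2(X,\ZZ)\cong H^{2m-2}(X,\ZZ)$ is a \emph{Hodge class} if it has type $(m-1,m-1)$. The \emph{integral Hodge conjecture for 1-cycles} asserts that every such class is an integral combination of classes of curves. This is true with rational coefficients, but Koll\'ar \cite{Kol} found hypersurfaces on which it fails over $\ZZ$. Voisin \cite{Voi} proved it for uniruled and Calabi--Yau threefolds. The subject of this note is the following result on the two known infinite series of irreducible holomorphic symplectic varieties.

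\begin{theorem}[Mongardi--Ottem \cite{MO}]\label{main}
On a projective irreducible holomorphic symplectic variety $X$ of K3 type or generalized Kummer type, every Hodge class in $H_2(X,\ZZ)$ is an integral combination of classes of rational curves. In particular, $X$ satisfies the integral Hodge conjecture for 1-cycles.
\end{theorem}

The proof in \cite{MO} moves a class to a Hilbert scheme or a generalized Kummer variety, represents it there by a rational curve, and deforms the curve back. The curves come from pencils on normalizations of nodal curves of varying genus. Their existence and the dimension of their families rest on the Brill--Noether theory of Severi varieties, developed by Ciliberto and Knutsen \cite{CK} for K3 surfaces and by Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} for abelian surfaces. One also has to know that all deformations of these curves again come from pencils. We use none of these results.

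For K3 type we keep the deformation strategy, which goes back to \cite{Ran,AV,CMP}, but we only need curves of genus zero on the surface. Our rational curves are lines in immersed Lagrangian open subsets of projective spaces, so their deformations can be read off from the tangent bundle of projective space.

For Kummer type we argue differently. We show that $X$ contains a K3 surface $F$, fixed by an involution, such that $H_2(F,\ZZ)\to H_2(X,\ZZ)$ is surjective. The Lefschetz $(1,1)$-theorem on $F$ then gives the result. This case needs no Torelli theorem, no monodromy computation and no deformation of curves.

Earlier forms of the two constructions are discussed at the start of Sections \ref{curves} and \ref{surfaces}. We do not treat the further theorem of \cite{MO} on the semigroup of effective classes.

\section{Preliminaries}\label{prelim}

An \emph{irreducible holomorphic symplectic} (IHS) manifold is a simply connected compact K\"ahler manifold $X$ such that $H^{2,0}(X)$ is spanned by a symplectic form $\omega$. Deformations are always taken through IHS manifolds. As in \cite{MO}, we identify $H_2(X,\ZZ)$ with the dual lattice of $H^2(X,\ZZ)$; Remark \ref{torsion} checks that this loses no torsion. The Beauville--Bogomolov form $q$ gives inclusions
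\[
H^2(X,\ZZ)\subset H_2(X,\ZZ)\subset H^2(X,\QQ).
\]
A class $\gamma\in H_2(X,\ZZ)$ is Hodge if and only if $\int_\gamma\omega=0$. We call it \emph{ample} if a positive multiple of it is the class of an ample divisor. See \cite{Bea,Huy} for the basic theory.

The following classical theorem, with the Lefschetz $(1,1)$-theorem, settles the case of surfaces. From now on $\dim X=2n\ge4$.

\begin{theorem}[{\cite{MM,Chen}; see \cite[Chapter 13]{HuyK3}}]\label{K3curves}
Every ample divisor on a K3 surface is linearly equivalent to a sum of rational curves. For each $d\ge1$, a general primitively polarized K3 surface $(S,H)$ of degree $2d$ contains an irreducible nodal rational curve of class $H$.
\end{theorem}

\subsection{Varieties of K3 type}

These are the deformations of the Hilbert scheme $S^{[n]}$ of a K3 surface $S$. For $\alpha\in H^2(S,\ZZ)$, the class $\sum_i \mathrm{pr}_i^*\alpha$ on $S^n$ descends to a class $\alpha^{(n)}$ on the symmetric product $S^{(n)}$, which we pull back to $S^{[n]}$ by the Hilbert--Chow morphism. This gives orthogonal decompositions
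\[
H^2(S^{[n]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ B,\qquad H_2(S^{[n]},\ZZ)=H_2(S,\ZZ)\oplus\ZZ\tau,
\]
with $q$ restricting to the intersection form of $S$. Here $2B$ is the class of the divisor $E$ of non-reduced subschemes. The class $\tau$ is that of the curve obtained by varying the tangent direction of a double point and fixing the rest of the subscheme. We have $B\cdot\tau=-1$ and $q(\tau)=-1/(2n-2)$. The discriminant group $H_2/H^2$ is cyclic of order $2n-2$, generated by $\tau$.

We use two general results, the second a consequence of Verbitsky's Torelli theorem \cite{Ver}. An isometry is called \emph{oriented} if it preserves the orientation of maximal positive definite real subspaces.

\begin{theorem}[{Markman \cite[Theorem 9.1, Lemma 9.2, Corollary 7.3]{Mar}}]\label{markman}
\leavevmode
\begin{enumerate}
\item[(i)] Every oriented isometry of $H^2(S^{[n]},\ZZ)$ acting as $\pm1$ on the discriminant group is a monodromy operator.
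\item[(ii)] Let $\MM$ be a connected component of the moduli space of IHS manifolds marked by a lattice $\Lambda$, and let $\gamma\in\Lambda^\vee$ have positive square. The marked manifolds in $\MM$ on which $\gamma$ is ample form a connected complex manifold $\MM_\gamma$, open in the locus where $\gamma$ is Hodge.
\end{enumerate}
\end{theorem}

\subsection{Generalized Kummer varieties}

Let $A$ be an abelian surface. The fibres of the summation map $A^{[n+1]}\to A$ are translates of one another, and their deformations are said to be of generalized Kummer type. For any fibre $K$ we have
\begin{equation}\label{kummer}
H^2(K,\ZZ)=H^2(A,\ZZ)\oplus\ZZ e,\qquad H_2(K,\ZZ)=H_2(A,\ZZ)\oplus\ZZ\eta,
\end{equation}
where $e$ and $\eta$ are defined like $B$ and $\tau$, and $H^2(A,\ZZ)$ is embedded by $\alpha\mapsto\alpha^{(n+1)}$. If $K$ lies over a 2-torsion point, then $-1_A$ induces an involution of $K$. It acts trivially on $H^2(K,\ZZ)$ by \eqref{kummer}. Such automorphisms survive in all deformations:

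\begin{theorem}[{Hassett--Tschinkel \cite[Theorem 2.1]{HT}}]\label{aut}
Let $\X\to T$ be a smooth proper family of IHS manifolds over a connected complex manifold. The groups of automorphisms of the fibres that act trivially on $H^2$ form a local system of groups over $T$, acting on $\X\to T$.
\end{theorem}

An involution acting trivially on $H^2$ preserves $\omega$. At a fixed point its two eigenspaces are therefore $\omega$-orthogonal, so $\omega$ restricts to a symplectic form on each component of the (smooth) fixed locus.

\subsection{Deforming rational curves}

The local deformation space $\Def(X)$ is smooth. By the local Torelli theorem, a nonzero Hodge class $\gamma\in H_2(X,\ZZ)$ stays Hodge along a smooth hypersurface $\Def(X,\gamma)$. We need only the unobstructed case of a theorem of Ran \cite{Ran}, which has a direct proof.

\begin{proposition}\label{deform}
Let $f:\PP^1\to X$ be a non-constant map to an IHS manifold, of class $\gamma$, with $h^1(f^*T_X)=1$. Then for all $t\in\Def(X,\gamma)$ near $0$ there is a map $\PP^1\to X_t$ of class $\gamma$.
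\end{proposition}

\begin{proof}
Let $\X\to\Def(X)$ be the universal family over a small polydisc. The connecting map of the sequence
\[
0\to f^*T_X\to f^*T_\X\to H^1(X,T_X)\otimes\OO_{\PP^1}\to0
\]
is the pull-back $\partial:H^1(X,T_X)\to H^1(\PP^1,f^*T_X)$. It is nonzero: after identifying $T_X$ with $\Omega_X$ by $\omega$, a K\"ahler class has nonzero image even in $H^1(\PP^1,\Omega_{\PP^1})$. Hence $\partial$ is surjective and $H^1(f^*T_\X)=0$.

By Kodaira's theorem \cite{Kod}, applied to the graph of $f$, the maps $\PP^1\to\X$ near $f$ form a manifold $M$ with tangent space $H^0(f^*T_\X)$ at $f$. Each of them lands in a fibre, where $\gamma$ must then be Hodge. This defines a map $M\to\Def(X,\gamma)$. The image of its differential at $f$ is the hyperplane $\ker\partial$, so it is a submersion at $f$.
\end{proof}

\section{Special rational curves}\label{curves}

The model for our curves is well known (see \cite{HT2}). A smooth rational curve $C\subset S$ gives a Lagrangian projective space $C^{(k+1)}=\PP^{k+1}$ in $S^{[k+1]}$, whose lines have class $[C]-k\tau$. These classes have negative square. To reach positive squares we let $C$ have nodes; this changes nothing along a general line. For $k=n-1$ the resulting curves appear in \cite[Example 2.3]{MO}. We obtain the smaller values of $k$ by adding fixed points, a device also used in \cite{CMP}.

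\begin{lemma}\label{lines}
Let $C$ be an irreducible nodal rational curve of class $H$ on a K3 surface $S$, and let $0\le k\le n-1$. There is a map $f:\PP^1\to S^{[n]}$ of class $H-k\tau$ with $h^1(f^*T_{S^{[n]}})=1$.
\end{lemma}

\begin{proof}
The normalization of $C$ gives an immersion $\nu:\PP^1\to S$. View $\PP^{k+1}$ as the space of effective divisors of degree $k+1$ on $\PP^1$. Let $U$ be the open set of divisors that do not contain both preimages of any node. Its complement has codimension at least two, so $U$ contains a line $\ell$.

The map $\nu$ embeds each $D\in U$ in $S$, and so defines a morphism $g:U\to S^{[k+1]}$. It even embeds an analytic neighbourhood of $D$, so $g$ is an immersion. At a reduced subscheme, the symplectic form of $S^{[k+1]}$ is the sum of the forms of $S$ at its points, and each summand vanishes along a curve. Thus $g$ is Lagrangian, and we have an exact sequence
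\[
0\to T_U\to g^*T_{S^{[k+1]}}\to\Omega_U\to0 .
\]
Since $T_U|_\ell=\OO(2)\oplus\OO(1)^{k}$ and $\Omega_U|_\ell=\OO(-2)\oplus\OO(-1)^{k}$, the middle term has $h^1=1$ on $\ell$.

Define $f:\ell\to S^{[n]}$ by adding to $g(D)$ a fixed set of $n-k-1$ distinct points of $S\setminus C$. This adds a trivial summand to the pull-back of the tangent bundle, so $h^1(f^*T_{S^{[n]}})=1$.

It remains to find the class of $f$. The induced map $\ell\to S^{(n)}$ extends to all of $\PP^{k+1}$, so the degree of $\alpha^{(n)}$ can be computed on any line. On a line $\{x+D_0: x\in\PP^1\}$ it is $\alpha\cdot H$. The divisor $E$ is cut out by the discriminant of the universal subscheme. This pulls back to the discriminant of binary forms of degree $k+1$, which has degree $2k$. Hence $\deg f^*B=k$, and the class is $H-k\tau$.
\end{proof}

These classes meet every monodromy orbit of primitive classes of positive square. This is essentially \cite[Corollary 2.8]{CMP}, and we give the short proof. It uses Eichler's criterion \cite[Proposition 3.3]{GHS} in the following form. \emph{Let $L$ be an even lattice containing two orthogonal hyperbolic planes. Two primitive vectors of $L^\vee$ with the same square and the same image in $L^\vee/L$ differ by an oriented isometry of $L$ acting trivially on $L^\vee/L$.} (To pass to the usual statement, multiply both vectors by the order of their common image.)

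\begin{lemma}\label{orbit}
Let $X$ be of K3 type and let $\gamma\in H_2(X,\ZZ)$ be primitive with $q(\gamma)>0$. There are integers $d\ge1$ and $0\le k\le n-1$ such that, for every primitively polarized K3 surface $(S,H)$ of degree $2d$, some parallel transport operator from $X$ to $S^{[n]}$ sends $\gamma$ to $H-k\tau$.
\end{lemma}

\begin{proof}
Transport $\gamma$ to the Hilbert scheme of any K3 surface. The reflection $B\mapsto-B$ is a monodromy operator by Theorem \ref{markman}(i), so we may assume that $\gamma\equiv-k\tau$ modulo $H^2$, with $0\le k\le n-1$. As the lattice $H^2$ is even,
\[
q(\gamma)-q(k\tau)=q(\gamma)+\frac{k^2}{2n-2}
\]
is a positive even integer $2d$. Deforming the surface to $S$ preserves $\tau$, and hence the congruence. Now $\gamma$ and $H-k\tau$ are primitive, with the same square and the same image in the discriminant group. Apply Eichler's criterion and Theorem \ref{markman}(i).
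\end{proof}

\section{Special K3 surfaces}\label{surfaces}

For $n=2$, the triples $\{x,-x,0\}$ sweep out a K3 surface fixed by $-1$, which deforms with the generalized Kummer fourfold \cite{HT}. The use of such fixed loci goes back to Kaledin and Verbitsky \cite{KV}, and they are studied in all dimensions in \cite{KMO}. Floccari \cite[Proposition 4.3]{Flo} showed that $H^2(K,\ZZ)$ embeds primitively in the cohomology of the fixed component of largest dimension. We prove the same property, in dual form, for a fixed component that is a surface.

To obtain a surface for every $n$, we replace the point $0$ by a subscheme of length $n-1$ with no invariant deformations. It is built from powers of maximal ideals, which also occur in Verbitsky's study of trianalytic subvarieties \cite{Ver2}.\footnote{The list of fixed components in the arXiv version of \cite{KMO} omits those arising from $\mm^k$ with $k\ge3$, and so contains no surfaces for large $n$. We do not use that list.}

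\begin{proposition}\label{surface}
Every IHS manifold $X$ of generalized Kummer type has an involution acting trivially on $H^2(X,\ZZ)$, one of whose fixed components is a K3 surface $F$ such that $H_2(F,\ZZ)\to H_2(X,\ZZ)$ is surjective.
\end{proposition}

\begin{proof}
\emph{Step 1: it suffices to find one example.} Let $\X\to T$ be a smooth proper family of IHS manifolds over a disc, and suppose that one fibre has the stated property. By Theorem \ref{aut} the involution extends fibrewise to $\X$. Its fixed locus is a manifold, proper over $T$. It is also submersive over $T$, as one sees by averaging lifts of tangent vectors. By Ehresmann's theorem, the component $\mathcal F$ containing $F$ is a smooth family of K3 surfaces $F_t$, and each map $H_2(F_t,\ZZ)\to H_2(X_t,\ZZ)$ is identified with $H_2(\mathcal F,\ZZ)\to H_2(\X,\ZZ)$. So all fibres have the property.

\smallskip
\emph{Step 2: the surface.} By Gauss's theorem on triangular numbers, we can write $n-1=\sum_{i=1}^3k_i(k_i+1)/2$ with $k_i\ge0$. Choose distinct points $a_1,a_2,a_3\in A[2]$, and let $Z_0\subset A$ be the subscheme with ideal $\mm_{a_1}^{k_1}\mm_{a_2}^{k_2}\mm_{a_3}^{k_3}$. It has length $n-1$, it is invariant under $-1$, and its sum is a 2-torsion point. Let $K\subset A^{[n+1]}$ be the fibre over this point, with the involution induced by $-1$.

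We claim that $-1$ acts as $-\mathrm{id}$ on $T_{Z_0}A^{[n-1]}$. It is enough to treat one ideal $\mm^k$ with $k\ge1$. The tangent space to the Hilbert scheme there is
\[
\Hom_{\OO}(\mm^k,\OO/\mm^k)\ \supseteq\ \Hom_\CC(\mm^k/\mm^{k+1},\mm^{k-1}/\mm^k).
\]
Since the Hilbert scheme is smooth, the left side has dimension twice the colength, namely $k(k+1)$. The right side has the same dimension, so the two are equal. As $-1$ acts on $\mm^j/\mm^{j+1}$ by $(-1)^j$, the claim follows.

Let $W\subset A^{[2]}$ be the fibre over $0$. This is the Kummer K3 surface, the minimal resolution of $A/{\pm1}$. Away from the exceptional curves over $a_1,a_2,a_3$, the rule $Z\mapsto Z\sqcup Z_0$ maps $W$ injectively into a component $F$ of the fixed locus in $K$. At a general point of the image, the tangent space to $A^{[n+1]}$ is
\[
T_xA\oplus T_{-x}A\oplus T_{Z_0}A^{[n-1]}.
\]
The involution exchanges the first two summands and acts as $-\mathrm{id}$ on the third, so $\dim F=2$. Thus $W\dashrightarrow F$ is a birational map of smooth projective surfaces with trivial canonical bundles, hence an isomorphism.

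\smallskip
\emph{Step 3: surjectivity.} The exceptional curve of $W$ over a fourth 2-torsion point has class $\eta$ in $K$. By \eqref{kummer}, it remains to show that $H_2(W,\ZZ)$ maps onto $H_2(K,\ZZ)/\ZZ\eta=H_2(A,\ZZ)$. This group is generated by the classes of oriented real two-dimensional subtori $P\subset A$.

The map $W\to K\to A^{(n+1)}$ factors through
\[
\sigma:A/{\pm1}\to A^{(n+1)},\qquad \pm x\mapsto[x]+[-x]+[Z_0].
\]
For $\alpha\in H^2(A,\ZZ)$, the class $\sigma^*\alpha^{(n+1)}$ pulls back to $\alpha+(-1)^*\alpha=2\alpha$ on $A$. The torus $P$ is a double cover of the sphere $P/{\pm1}$, so
\[
\langle\sigma^*\alpha^{(n+1)},[P/{\pm1}]\rangle=\langle\alpha,[P]\rangle .
\]
Finally, $H_2(W,\ZZ)\to H_2(A/{\pm1},\ZZ)$ is surjective, because the sixteen contracted curves are disjoint and have $H_1=0$. Any lift of $[P/{\pm1}]$ to $H_2(W,\ZZ)$ then maps to $[P]$ modulo $\eta$.
\end{proof}

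\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof for K3 type]
Every Hodge class in $H_2(X,\ZZ)$ is a difference of ample classes. It therefore suffices to show that a primitive ample class $\gamma$ is the class of a sum of rational curves.

Take $d$ and $k$ from Lemma \ref{orbit}. By Theorem \ref{K3curves}, choose $(S,H)$ of degree $2d$ with an irreducible nodal rational curve of class $H$. Lemma \ref{orbit} provides markings of $X$ and $S^{[n]}$, in the same component $\MM$, under which $\gamma$ corresponds to $H-k\tau$. Let $\Sigma\subset\MM_\gamma$ be the set of points at which $\gamma$ is the class of a stable map of genus zero. Locally on $\MM_\gamma$ there is a projective universal family, and its relative space of such stable maps is proper over the base. Hence $\Sigma$ is a closed analytic subset.

By Lemma \ref{lines} and Proposition \ref{deform}, $\gamma$ is the class of a map $\PP^1\to X_t$ for all $t\in\Def(S^{[n]},\gamma)$ near $0$. For very general such $t$, the manifold $X_t$ has Picard rank one. Since $q(\gamma)>0$, it is projective by Huybrechts's criterion \cite[Theorem 3.11 and erratum]{Huy}. So one of $\pm\gamma$ is ample on $X_t$, and it is $\gamma$, because $\gamma$ is effective. Ampleness is an open condition, so $\Sigma$ contains a nonempty open subset of $\MM_\gamma$.

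As $\MM_\gamma$ is a connected manifold by Theorem \ref{markman}(ii), we conclude that $\Sigma=\MM_\gamma$. In particular $X$ lies in $\Sigma$.
\end{proof}

\begin{proof}[Proof for generalized Kummer type]
Let $i:F\hookrightarrow X$ be the K3 surface of Proposition \ref{surface}. It is projective, and $i^*\omega$ spans $H^{2,0}(F)$. Given a Hodge class $\gamma\in H_2(X,\ZZ)$, write $\gamma=i_*\beta$ with $\beta\in H_2(F,\ZZ)$. Then
\[
\int_\beta i^*\omega=\int_\gamma\omega=0,
\]
so $\beta$ has type $(1,1)$. By the Lefschetz $(1,1)$-theorem, $\beta$ is a divisor class, hence a difference of ample classes. By Theorem \ref{K3curves} it is an integral combination of rational curves, and so is $\gamma$.
\end{proof}

\begin{remark}\label{torsion}
Following \cite{MO}, we have treated $H_2(X,\ZZ)$ as a lattice. It is indeed torsion-free, so the theorem also holds under the convention that torsion classes count as Hodge classes. For K3 type this is proved in \cite{Mar2}, and for Kummer type with $n$ even in \cite{HV}. Here is an argument for Kummer type and all $n\ge2$.

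Let $K$ be the fibre over $0$ and let $\rho:K\to K'\subset A^{(n+1)}$ be the Hilbert--Chow morphism onto its image. Writing $A\cong(S^1)^4$ and diagonalizing commuting matrices identifies $K'$ with $\Hom(\ZZ^4,SU(n+1))/SU(n+1)$. This space is simply connected with $\pi_2\cong\ZZ^6$ \cite[Theorems 1.4, 1.5 and Section 2]{AGG}. So $\dim H^2(K',\FF_p)=6$ for every prime $p$.

The fibres of $\rho$ are products of punctual Hilbert schemes. Each factor that is not a point has $H_1=0$ and $H_2\cong\ZZ$ by \cite{ES}. The curves defining $\eta$ form a connected family, so $\eta$ is well defined in singular homology. They specialize into any such factor, and the limit generates its $H_2$ because $e\cdot\eta=-1$. Hence a class in $H^2(K,\FF_p)$ vanishing on $\eta$ vanishes on every fibre of $\rho$, and comes from $K'$ by the Leray spectral sequence. Therefore $\dim H^2(K,\FF_p)\le7=b_2(K)$, and $H_2(K,\ZZ)$ has no $p$-torsion.
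\end{remark}

\end{document}
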